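# Three transitions suffice: service composition with a fixed target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muscholl and Walukiewicz proved that it is EXPTIME-complete to decide whether a deterministic target automaton is simulated by an asynchronous product of deterministic services. Their target carries the control of a Turing machine and grows with the input. We show that a fixed target with three transitions suffices. The problem is EXPTIME-complete for a two-state target over two letters, even when all services are identical, and for the one-state target over three letters. For the one-state target over two letters it is in P. This determines the complexity for every bound on the number of target states and letters. With unlimited copies of a single service, a fixed three-state target gives a 2EXPTIME-complete problem.

## 1. Introduction

Targets and services are finite deterministic automata with partial transition functions and no accepting states. In the asynchronous product $A_1\otimes\dots\otimes A_n$, each letter is read by exactly one component. The *composition problem* asks whether the product simulates a target $B$, written $B\preceq A_1\otimes\dots\otimes A_n$. We write $A^{\otimes n}$ for the product of $n$ copies of $A$.

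### Previous results

The problem is in EXPTIME [3]. Muscholl and Walukiewicz [11] proved it EXPTIME-hard and stated the same bound for a fixed alphabet. In both statements the target is part of the input. Related EXPTIME lower bounds use synchronization between components [10, 13], or put the product on the simulated side [4].

The paper [11] also asks what happens when arbitrarily many copies of each service are available. Composition with an unlimited supply is decidable [12], and it is EXPTIME-complete when the number of instances is bounded [8]. Simulation of an input finite-state system by a Petri net or a basic parallel process is 2EXPTIME-complete [7, 9].

We know of no earlier hardness result for composition with a fixed target. The closest is the NP-hardness, due to Amarilli and Paperman [2], of deciding whether given words have an interleaving in $(ab)^*$.

### New results

Let $U_k$ be the one-state automaton with a loop on each of $k$ letters. Let $T$ have initial state $0$ and transitions
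$$0\xrightarrow{a}0,\qquad 0\xrightarrow{b}1,\qquad 1\xrightarrow{a}0 .$$
Thus $T$ says only that $b$ is never requested twice in a row.

**Theorem 1.**

- (a) Given one service $A$ over $\{a,b\}$ and $n$ in unary, deciding $T\preceq A^{\otimes n}$ is EXPTIME-complete.
- (b) Deciding $U_3\preceq A_1\otimes\dots\otimes A_n$ is EXPTIME-complete.
- (c) Deciding $U_2\preceq A_1\otimes\dots\otimes A_n$ is in P.

**Corollary 2 (dichotomy).** Fix $s,k\ge1$. Composition with at most $s$ target states and at most $k$ letters is in P if $k=1$ or $(s,k)=(1,2)$. In all other cases it is EXPTIME-complete.

For $n$ services and input size $N$, the product construction takes time $N^{O(n)}$. This remains optimal for our fixed targets, with no complexity assumption.

**Theorem 3.** There is $\varepsilon>0$ such that, for every sufficiently large fixed $n$, neither problem (a) nor problem (b) with $n$ services can be decided in deterministic time $O(N^{\varepsilon n})$.

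Finally, let $T'$ have initial state $s$ and transitions $s\xrightarrow{\#}0$, $0\xrightarrow{c}0$, $0\xrightarrow{b}1$, $1\xrightarrow{a}0$.

**Theorem 4.** Given a target and services, both of the following problems are 2EXPTIME-complete:

- Is there a finite $n$ such that $n$ copies of each service simulate the target?
- Do infinitely many copies of each service simulate the target?

Both remain hard for the fixed target $T'$ and a single service.

The upper bounds in Theorem 4 follow directly from known results on energy games. The new part is hardness for a fixed target and one deterministic service.

We borrow from [11] the use of a universal state to punish illegal requests. The idea of matching $a^ib^i$ against $b^ia^i$ in Section 3 comes from [2, 14]. Theorem 3 uses the time hierarchy theorem in the manner of [1].

## 2. Games and scripts

Simulation is a safety game. Spoiler chooses a transition of the target, and Duplicator must give its letter to a service that can read it. She wins if she is never stuck. The symbol $\top$ denotes a state with a loop on every letter. Duplicator has won once any component reaches $\top$.

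A *script* is a finite directed graph with an initial vertex and two kinds of vertices.

- An *action vertex* has one outgoing edge, labelled by a letter. Duplicator must give that letter to a service.
- A *choice vertex* has two unlabelled outgoing edges. It belongs to one of the players, who picks an edge.

Duplicator wins the infinite plays. Choices among more than two options are implemented by binary trees. A script is *one-sided* if Spoiler owns all its choice vertices. Services are *separated* if, for each letter, at most one of them has a transition on that letter that is not a loop.

**Lemma 5.** A script can be made one-sided in polynomial time, without changing the winner, by adding two services. This preserves separation.

*Proof.* Take fresh letters $\zeta,d_0,d_1$. Service $X$ starts in $\xi_0$ and has transitions
$$\xi_0\xrightarrow{\zeta}\xi_1,\qquad \xi_e\xrightarrow{d_e}\xi_0,\qquad \xi_e\xrightarrow{d_{1-e}}\top\qquad(e=0,1).$$
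Service $X'$ has one state with a $\zeta$-loop.

Replace a Duplicator vertex with successors $v_0,v_1$ by the action $\zeta$, followed by a Spoiler choice of $e$, followed by the action $d_e$ leading to $v_e$. By giving $\zeta$ to $X'$ or to $X$, Duplicator puts $X$ in the state $\xi_e$ of her choice. Spoiler must then choose that $e$ or lose. ∎

**Lemma 6.** Let $M$ be an alternating Turing machine that, on input $w$, halts on all branches and uses at most $k\lambda$ cells of a binary work tape. In time polynomial in $|M|,|w|,k,2^\lambda$, one can construct a one-sided script with $k+2$ services such that Duplicator wins iff $M$ accepts $w$. The services can be made either separated or identical.

*Proof.* Service $j\le k$ stores the $j$-th block of $\lambda$ bits. It has a transition $u\xrightarrow{(j,u,u')}u'$ for all $u,u'\in\{0,1\}^\lambda$. The script stores the machine state and the head positions.

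To simulate a step in block $j$, Duplicator chooses $u$, and the action $(j,u,u)$ verifies her choice. A machine transition is then chosen, by Duplicator in existential states and by Spoiler in universal ones. The action $(j,u,u')$ writes the result. Acceptance leads to a choice vertex that loops to itself. Rejection leads to an action that none of these services offers.

The $k$ services have disjoint alphabets, so Lemma 5 gives the separated version. For the identical version, take the disjoint union of the $k+2$ services. Add a new initial state with a transition on a fresh letter $\mathit{init}_j$ to the initial state of service $j$. Use $k+2$ copies, and begin the script with $\mathit{init}_1,\dots,\mathit{init}_{k+2}$. ∎

Alternating polynomial space equals EXPTIME [5]. Taking $\lambda=1$, both versions of the script game are therefore EXPTIME-hard.

## 3. Two states, two letters, identical services

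Theorem 1(a) follows from Lemma 6 and the next proposition.

**Proposition 7.** Given a one-sided script $S$, a service $A$, and $n\ge1$ in unary, one can construct in polynomial time a service $A'$ over $\{a,b\}$ such that Duplicator wins $S$ with $n$ copies of $A$ iff $T\preceq A'^{\otimes(n+1)}$.

A play of $T$ is a sequence of *rounds*. Each round is a *transfer* $ba$ or a *gift* $a$. A transfer moves one unit of a resource from the reader of $b$ to the reader of $a$, and a gift creates a unit. One copy of $A'$, the *master*, will run the script. The other copies, the *cells*, will hold states of $A$.

### 3.1 Construction

Let the letters of $S$ and $A$ be $1,\dots,m$. Add to every state of $A$ a loop on a new letter $m+1$. Put $\ell_\sigma=2\sigma+2$ and $L=\ell_{m+1}$. All paths below have fresh inner states.

**Cell part.** Each state $q$ of $A$ gives an *idle* state $q=(q,0)$ and a path
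$$(q,0)\xrightarrow{a}(q,1)\xrightarrow{a}\cdots\xrightarrow{a}(q,L).$$
The second coordinate is the *height*. Each transition $q\xrightarrow{\sigma}q'$ gives an *exit path*, labelled $b^{\ell_\sigma-1}$, from $(q,\ell_\sigma)$ to the idle state $q'$.

**Master part.** Each vertex $v$ of $S$ gives a *checkpoint* $v$, with $v\xrightarrow{a}\top$.

A *$\sigma$-call from $p$ to $p'$* consists of the following paths, where $\ell=\ell_\sigma$:

- a path $p\xrightarrow{b}u_1\xrightarrow{b}\cdots\xrightarrow{b}u_\ell$;
- a path labelled $a^{\ell-1}$ from $u_\ell$ to $p'$;
- for each $1\le i<\ell$, a path labelled $a^{\ell-1}$ from $u_i$ to $\top$.

For an action edge $v\xrightarrow{\sigma}v'$, add a $\sigma$-call from $v$ to $v'$. For a choice vertex $v$ with successors $v_0,v_1$, add a state $\hat v$ and:

- a path labelled $ba$ from $v$ to $\hat v$;
- an $(m+1)$-call from $\hat v$ to $v_0$;
- a *flood path*, labelled $a^{1+n(L-1)}$, from $\hat v$ to $v_1$.

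**Initial state.** The new initial state $\iota$ has a $b$-transition to the idle initial state of $A$. It also has a path labelled $a^n$ to the initial checkpoint.

The automaton $A'$ is deterministic and has polynomial size. A position between rounds is *clean* if one copy is at a checkpoint and the other $n$ are idle. Clean positions represent positions of the script game. We show that each player can either follow a script strategy from one clean position to the next, or win outright.

### 3.2 Spoiler's strategy

Give each cell state a *value*. An idle state has value $0$. A state of height $h\ge1$ has value $h-1$. An inner state of an exit path has as value the number of $b$'s remaining.

Reading $b$ lowers the value by one. Reading $a$ raises it by one, except when the cell leaves an idle state. We call that event an *opening*.

Let $V$ be the total value of the cells. Over a sequence of complete transfers with $O$ openings,
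$$V_{\rm end}+O=V_{\rm start}+\#\{b\text{'s read by the master}\}-\#\{a\text{'s read by the master}\}.\tag{1}$$
A cell reads boundedly many letters between openings. So, by (1), Duplicator cannot survive infinitely many transfers while moving the master only finitely often.

**Initialization.** Spoiler plays transfers. Call a copy a cell if its first letter is $b$, and a candidate if its first letter is $a$. Let $C$ be the number of cells. Until a candidate reaches the initial checkpoint, the same accounting gives, after each round,
$$V+O+\#\{a\text{'s read by candidates}\}=C.$$
Hence Duplicator gets stuck unless some candidate reads $a^n$. When that happens, $C\le n$. This forces $C=n$ and $V=O=0$, which is the initial clean position.

**Calls.** Suppose the master is at the start of a $\sigma$-call and all cells are idle. Put $\ell=\ell_\sigma$. Spoiler plays transfers. The master must read the first $b$. Duplicator gets stuck unless the master eventually completes $b^ia^{\ell-1}$ for some $1\le i\le\ell$. At that moment (1) gives
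$$V+O=i-\ell+1\le1.$$
The master's $a$'s follow all its $b$'s. So each of them except possibly the first lies in a round whose $b$ was read by a cell. The cells have therefore read at least $\ell-2>0$ letters $b$, and $O\ge1$. It follows that $i=\ell$, $O=1$ and $V=0$.

Exactly one cell was opened, exactly once. It has read a $b$ and has value $0$, so it is idle again. It has thus executed one transition of $A$, say on the letter $\tau$.

This cell's $a$'s precede all its $b$'s, so they lie in rounds whose $b$ was read by the master. Hence $\ell_\tau\le\ell$. We also showed $\ell_\tau-1\ge\ell-2$. Both $\ell_\tau$ and $\ell$ are even, so $\tau=\sigma$. The call ends in a clean position, with exactly one $\sigma$-transition executed.

**Choices.** At a choice checkpoint $v$, Spoiler plays one transfer. The master must read the $b$. It must also read the $a$, since otherwise no copy could read the next $b$. It is now at $\hat v$.

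To choose $v_0$, Spoiler forces the $(m+1)$-call as above. This changes no state of $A$.

To choose $v_1$, he plays gifts until the master reads one. The cells can absorb at most $nL$ gifts, so this happens. At that moment $V\le n(L-1)$, with equality only if every cell has height $L$. Spoiler now plays transfers. Duplicator gets stuck unless the master reads the remaining $n(L-1)$ letters of the flood path.

By (1), this requires that every cell had height $L$, that no further opening occurs, and that the final value is $0$. So each cell takes its $(m+1)$-exit and returns to its previous idle state. The position is clean, at $v_1$.

Thus, if Spoiler wins the script game, he wins the simulation game.

### 3.3 Duplicator's strategy

She uses two observations.

**Cashing in.** If the master can reach $\top$ by $a^d$, and the other copies can together read $b^d$, she wins. She gives the $a$'s to the master and the $b$'s to the others. At most $d$ letters $b$ precede the $d$-th $a$.

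**Collecting.** Suppose that, between rounds, the master can reach a checkpoint by $a^d$, and the other copies can all become idle by together reading $b^d$. She distributes letters in the same way. After $d$ transfers, the position is clean. If a gift comes after only $e<d$ transfers, the master then needs $d-e$ more $a$'s to reach $\top$ through the checkpoint. The others can still read $b^{d-e}$, so she cashes in.

Initially she designates a master and collects with $d=n$. At a clean position a gift sends the master to $\top$, so we may assume the next round is a transfer.

**Actions.** For an action $\sigma$, she selects the cell prescribed by her script strategy. She gives $b$'s to the master and $a$'s to that cell until the cell has height $\ell=\ell_\sigma$. The cell can now read $b^{\ell-1}$. If no gift occurred, the master is at $u_\ell$ and she collects. Otherwise the master is at some $u_i$ with $1\le i<\ell$, and she cashes in.

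**Choices.** The master reads the first transfer and reaches $\hat v$. She then uses consecutive gifts to fill the cells to height $L$, one cell after another. There are three cases.

- *No gift precedes the next $b$.* She treats the $(m+1)$-call as an action, using any cell, and reaches $v_0$ or wins.
- *There are $nL+1$ consecutive gifts.* She gives the last one to the master and collects with $d=n(L-1)$. She reaches $v_1$ or wins.
- *A $b$ comes after $g$ gifts, where $1\le g\le nL$.* The master reads it. She then gives $b$'s to the master and $a$'s to the first cell until that cell has height $L$, which may already be the case. The master is then at some $u_i$ with $1\le i\le\max(1,L-g)<L$. She cashes in with $d=L-1$.

Thus, if Duplicator wins the script game, she wins the simulation game. This proves Proposition 7. ∎

## 4. One state, two letters

In the *$\Gamma$-game*, Spoiler may play any letter of $\Gamma$ at any time. In this section $\Gamma=\{x,y\}$.

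A state is *$x$-live* if $x^\omega$ can be read from it. Its *type* is the set of letters of $\Gamma$ for which it is live. Every tuple of states falls into exactly one of three cases.

1. Some letter belongs to no component's type. Spoiler wins by repeating it.
2. Two different components are $x$-live and $y$-live, respectively. Duplicator wins by dedicating one to each letter.
3. One component, the *leader*, has type $\Gamma$, and all others have empty type.

In case 3, *peeling* means the following operation. In the leader's automaton, delete every state whose type is not $\Gamma$. In every other automaton, turn each state of nonempty type into $\top$.

**Lemma 8.** Peeling does not change the winner from a tuple in case 3.

*Proof.* Consider the set of case 3 tuples with the given leader, with types computed before peeling. Moves within this set are the same in both games. There are two ways to leave it.

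If the leader enters a state whose type is not $\Gamma$, Duplicator loses by case 1. After peeling, this move is unavailable. If another component enters a state of nonempty type, she wins by case 2. After peeling, this move enters $\top$. ∎

**Proof of Theorem 1(c).** Compute all types, and answer in cases 1 and 2. In case 3, if every state of the leader's automaton has type $\Gamma$, then it has no missing transition and Duplicator wins. Otherwise peel and repeat. Each repetition deletes a state and creates none, so the algorithm runs in polynomial time. ∎

### Reversing the algorithm

The three-letter lower bound runs peeling backwards. Call an automaton *plain* if it has a designated state $\top$, and no cycle outside $\top$ is labelled by a power of a single letter. Its other states are *ordinary*.

A plain automaton $Y$ over $\{x,y\}$ has two *wraps*. Both add states $s_x,s_y$, whose only transitions are $s_x\xrightarrow{x}\top$ and $s_y\xrightarrow{y}\top$.

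- In $Y^+$, each missing $x$-transition of an ordinary state of $Y$ is sent to $s_x$. Each missing $y$-transition is sent to $s_y$.
- In $Y^-$, each $x$-transition from an ordinary state of $Y$ to $\top$ is redirected to $s_y$. Each such $y$-transition is redirected to $s_x$.

Both wraps are plain. In $Y$, repeating one letter from an ordinary state ends at $\top$ or at a missing transition. Hence the ordinary states of $Y$ have type $\Gamma$ in $Y^+$ and empty type in $Y^-$. The new states have singleton types.

Consequently, peeling $Y^+$ as the leader gives back $Y$. So does peeling $Y^-$ as a non-leader, after identifying the copies of $\top$. These facts remain true if a wrap uses several copies of $s_x$ or $s_y$.

For a word $w$ over $\{+,-\}$, define $Y^w$ by $Y^{\pm w}=(Y^w)^\pm$, with the empty word giving $Y$. The first sign is thus the outermost wrap.

**Lemma 9.** Let $w_0,\dots,w_n$ be sign words of equal length, written as the rows of a matrix. Consider the $\Gamma$-game on the automata $Y_i^{w_i}$, from a tuple of ordinary states of the $Y_i$.

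If every column has exactly one $+$, the winner is the same as for the $Y_i$. Otherwise, take the first column that does not. Spoiler wins if it has no $+$, and Duplicator wins if it has at least two.

*Proof.* Use induction on the length. If the first column has no $+$, case 1 applies. If it has at least two, case 2 applies. If it has exactly one, Lemma 8 removes it. ∎

## 5. One state, three letters

We prove Theorem 1(b) in three steps. First we simulate a script with the letters $a,c$, under an external constraint on global states. Next we wrap over $\{a,c\}$, so that Spoiler can punish the use of transitions that were originally missing. Finally we wrap over $\{a,b\}$, so that he can enforce the constraint.

A *ranked system* consists of plain automata over $\{a,c\}$, indexed by $0,\dots,n$. Component $0$ is the master and the others are cells. Every ordinary state has a *rank* in $\{1,\dots,h\}\cup\{*\}$. We require that $a$-transitions between ordinary states preserve rank. States of rank $*$ are called *free*.

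A tuple $(q_0,\dots,q_n)$ of ordinary states is *legal* if it contains a free state, or if
$$\operatorname{rank}(q_j)\ge\operatorname{rank}(q_0)\quad\text{for all }j\ge1.$$
The *ranked game* is the $\{a,c\}$-game with two stopping rules. Duplicator wins when a component enters $\top$, and she loses when the tuple becomes illegal.

### Step 1: from scripts to ranked systems

Take a one-sided script with separated services $A_1,\dots,A_n$ over the letters $1,\dots,m$. We build a ranked system $K_0,\dots,K_n$ with $h=m+1$ and no free states.

**Cell $K_j$.** Each state $q$ of $A_j$ gives an idle state of rank $m+1$. From it starts a fresh path labelled $(ca)^mc$, whose other states have rank $m$. For each transition $q\xrightarrow{\sigma}q'$, the state reached by $(ca)^\sigma c$ gets a $c$-transition to a fresh *flag* $f$ of rank $\sigma$. The flag has transitions $f\xrightarrow{a}\top$ and $f\xrightarrow{c}q'$.

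**Master $K_0$.** Script vertices are states of rank $m+1$. A choice vertex has paths labelled $ac$ and $ca$ to its two successors, with inner states of rank $m+1$. An action edge $v\xrightarrow{\sigma}v'$ becomes a path
$$v\xrightarrow{c}s\xrightarrow{(ca)^\sigma c}g\xrightarrow{c}g'\xrightarrow{c}v',$$
all of whose inner states have rank $\sigma$. The state $g$ has no $a$-transition. Every other missing transition of the master is sent to $\top$.

Initial states are inherited from the script and the services. These automata are plain, and their $a$-transitions preserve rank.

**Lemma 10.** The ranked game on $K$ has the same winner as the script game.

*Proof.* Suppose Duplicator wins the script game. She enters $\top$ whenever she can. While the master has rank $m+1$, she moves only the master.

At the state $s$ of an action $\sigma$, she selects the cell prescribed by her strategy. Spoiler must repeat the master's next letter until the master reads it. She gives each letter of $(ca)^\sigma$ first to the cell and then to the master. She gives the next six $c$'s to
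$$\text{cell, cell, master, master, cell, master.}$$
The cell is at its flag while the master is at $g$, so Spoiler cannot play $a$ there either. All tuples are legal, and the action is executed correctly.

Now suppose Spoiler wins the script game. He follows the master path prescribed by his strategy, repeating each letter until the master reads it. There is one exception: if no cell is at a flag when the master reaches $g$, he plays $a$ forever. This wins, because flags are entered only by $c$ and each cell can then read at most one $a$.

While the master has rank $m+1$, no cell can legally leave its idle state. Between $s$ and $v'$, the play has the form $(c^+a^+)^\sigma c^+$. Each block is finite by plainness.

A cell reaches a flag of rank $\tau$ from an idle state only by reading $(ca)^\tau cc$. A flag with $\tau<\sigma$ is illegal. Hence a cell can legally reach a flag only in the last block, at most once, and with $\tau=\sigma$. In particular, Duplicator never gets a move to $\top$.

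When the master reaches $v'$, all cells must be idle. So each cell has either stayed still or executed one $\sigma$-transition. At least one has executed a transition, because of the test at $g$. The services are separated, so the combined effect is that of a single $\sigma$-move. Spoiler can therefore continue his script strategy. ∎

### Step 2: wrapping over $\{a,c\}$

A *wrap led by $i$* replaces component $i$ by its $+$ wrap and every other component by its $-$ wrap. Apply wraps over $\{a,c\}$ led by $1,2,\dots,n,0$, in this order. Call the result $R_0,\dots,R_n$.

In each wrap, one of the two new states is entered only by $c$-transitions. Make it free. The other is entered only by $a$-transitions. Use one copy of it for each rank, including $*$, and send each transition to the copy with the rank of its source. The result is again a ranked system.

The last wrap is led by $0$. In it, the master's $s_c$ and the cells' $s_a$ are free. This gives:

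**(L)** Every non-free ordinary state of $R_0$ is $a$-live. No non-free ordinary state of $R_j$, $j\ge1$, is $a$-live.

**Lemma 11.** If Duplicator wins the ranked game on $K$, she wins it on $R$.

*Proof.* It suffices to treat one wrap. She follows her old strategy until it prescribes a move to $\top$, say on the letter $x$. Let $y$ be the other letter. If the leader makes this move, it still reaches $\top$.

Otherwise the moving component enters $s_y$. She then gives all $x$'s to the leader, which is $x$-live, and gives the first $y$ to the component at $s_y$. If $x=a$, no rank changes before $\top$ is reached. If $x=c$, the state $s_y$ is free. In both cases all tuples remain legal. ∎

### Step 3: enforcing legality with a third letter

For each $r\le h$, add to $R_0$ a state $t_r$ of rank $r$. Redirect to $t_r$ all $a$-transitions from rank $r$ states of $R_0$ to $\top$. Then give $t_r$ transitions to $\top$ on both $a$ and $c$. Property (L) still holds.

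For each $i$ and each $r\le h$, define a plain automaton $Y_{i,r}$ over $\{a,b\}$. It consists of $\top$ and the rank $r$ states of $R_i$, with their $a$-transitions. Every state has a $b$-transition to $\top$.

Define sign words $w_i(r)$ of length $1+2hn$, column by column. The first column has $+$ only for the master. Then, for each $(t,j)\in\{1,\dots,h\}\times\{1,\dots,n\}$ in lexicographic order, there are two columns:

| | master, of rank $r$ | cell $j$, of rank $r$ | other cells |
|---|---|---|---|
| first column | $+$ iff $r<t$ | $+$ | $-$ |
| second column | $-$ | $+$ iff $r\ge t$ | $-$ |

Let $W_{i,r}=Y_{i,r}^{w_i(r)}$, wrapped over $\{a,b\}$.

The final service $F_i$ contains the states of $R_i$, the new states of every $W_{i,r}$, and a *primed* copy of every $W_{i,r}$. All its states $\top$ are identified and loop on $a,b,c$. Its initial state is that of $K_i$. Its other transitions are as follows.

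- An unprimed state of $W_{i,r}$ reads $a$ and $b$ as in $W_{i,r}$, except that $b$ leads to the primed copy of the successor.
- A primed state reads $a$ and $b$ within its primed copy, and has a $c$-transition to $\top$.
- A free state keeps its $a$-transition, if any, and has a $b$-transition to $\top$.
- States of $R_i$ keep their $c$-transitions.
- The new unprimed states of $W_{0,r}$ have a $c$-transition to $\top$. Those of $W_{j,r}$, $j\ge1$, have no $c$-transition.

Each wrap adds at most $h+2$ states to an automaton, so the whole construction takes polynomial time.

**Lemma 12.** From a tuple of non-free ordinary states of $R$, Duplicator wins the $\{a,b\}$-game on $F$ iff the tuple is legal.

*Proof.* Let $r_i$ be the rank of component $i$. Over $\{a,b\}$, this component behaves as $W_{i,r_i}$, so Lemma 9 applies. Duplicator wins the unwrapped game, since $Y_{0,r_0}$ has no missing transition by (L).

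The initial column has exactly one $+$. For $t\le r_0$, so does the first column of $(t,j)$. The second column of $(t,j)$ has one $+$ if $r_j\ge t$, and none otherwise.

If the tuple is illegal, the first exceptional column therefore has no $+$. If it is legal, then either $r_0=h$ and no column is exceptional, or the first exceptional column is the first column of $(r_0+1,1)$. That column has two $+$ signs. ∎

**Lemma 13.** Suppose that, from a tuple of ordinary states of $K$, Duplicator uses a transition of $F_i$ on $x\in\{a,c\}$ that is missing in $K_i$. Then Spoiler wins the $\{a,c\}$-game from the resulting tuple.

*Proof.* We first compare $F$ with $R$ over $\{a,c\}$.

By (L), the only transitions of $R_0$ altered by the $\{a,b\}$-wraps are the $a$-transitions of the states $t_r$. The master's outermost sign is $+$, so $t_r$ is still $a$-live. Every state on its $a$-path has a $c$-transition to $\top$. Thus $t_r$ is equivalent to $\top$ over $\{a,c\}$, and $F_0$ behaves exactly like the automaton $R_0$ of Step 2.

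By (L) again, the only change in a cell is that some missing $a$-transitions now lead into *dead ends*. These are $a$-paths of new states with no $c$-transitions. They are finite because the cell's outermost sign is $-$.

Dead ends have empty type and change no other state's type. So the wraps of Step 2 can still be peeled. Peeling a cell as a non-leader removes one wrap and may leave dead ends. Peeling it as the leader removes one wrap and all its dead ends.

Duplicator's move enters a state $s_x$ created by the wrap led by $i$. For each later wrap, all the current states were already ordinary states before that wrap. We may therefore peel all later wraps, by Lemma 8. Now component $i$ has type $\{x\}$ and every other component has empty type. Spoiler wins by case 1. ∎

**Proof of Theorem 1(b).** By Lemmas 6 and 10, it suffices to show that the $\{a,b,c\}$-game on $F$ has the same winner as the ranked game on $K$.

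Suppose Spoiler wins on $K$. He follows his strategy, which never offers a move to $\top$ in $K$. Transitions between ordinary states of $K$ are unchanged in $F$. If Duplicator uses a transition missing in $K$, he wins by Lemma 13. Otherwise she eventually gets stuck or reaches an illegal tuple. In the latter case he wins by Lemma 12.

Suppose Duplicator wins on $K$. She follows her strategy on $R$ from Lemma 11. All its moves are available unchanged in $F$, except that an $a$-move of the master to $\top$ may now enter some $t_r$. Only two events need attention.

- *Spoiler plays $b$.* If some state is free, she moves it to $\top$. Otherwise she switches to the strategy of Lemma 12. The component that reads this $b$ is primed or at $\top$ from then on. It can therefore answer any $c$ by entering $\top$.
- *The master enters $t_r$.* The tuple is still legal. Whatever $a$'s and $b$'s the master reads from now on, it can answer $c$ by entering $\top$. If no state is free, she uses Lemma 12. If a cell is free, she gives all $a$'s to the master and the first $b$ to that cell.

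In every case she wins. ∎

## 6. Consequences

**Proof of Corollary 2.** Membership in EXPTIME follows by constructing the product. If $s,k\ge2$, hardness follows from Theorem 1(a). If $k\ge3$, it follows from Theorem 1(b).

If the target uses at most one letter, compare the length of its maximal run with the sum of the lengths of the services' maximal runs, allowing $\infty$. The only remaining target is $U_2$, which is covered by Theorem 1(c). ∎

Theorem 1 is optimal in two further respects.

*Identical services need two target states.* For fixed $k$, deciding $U_k\preceq A^{\otimes n}$ is in P. If $n<k$, the product has polynomial size. If $n\ge k$, simulation holds iff the initial state of $A$ is live for every letter.

*Three transitions are necessary unless PSPACE = EXPTIME.* Consider a target with at most two transitions whose reachable part is not $U_2$. Either its runs have length at most two, or it has a single infinite run and every deviation from that run ends after one step. In the second case, guess Duplicator's ultimately periodic response to that run and check the deviations along the way. Both cases are in PSPACE.

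**Proof of Theorem 3.** The simulation of deterministic time by alternating space [5] stores one time index and one tape position. So there is an absolute integer $\gamma$ with the following property. For every integer $r\ge1$, each language decidable in time $O(|w|^{r+1})$ has an always halting alternating machine that uses at most $\gamma r\lceil\log_2|w|\rceil$ binary work cells on long inputs.

Put $r=\lfloor(n-3)/\gamma\rfloor$. By the time hierarchy theorem, choose such a language that is not decidable in time $O(|w|^r)$. Apply Lemma 6 with $k=n-3$ and $\lambda=\lceil\log_2|w|\rceil$, followed by the construction of Section 3 or Section 5. This produces an equivalent instance with exactly $n$ services in time $O(|w|^\delta)$, where the exponent $\delta$ is absolute.

Let $\varepsilon=1/(2\gamma\delta)$. An $O(N^{\varepsilon n})$ algorithm would decide the language in time $O(|w|^\delta+|w|^{n/(2\gamma)})$. For large $n$ this is $O(|w|^r)$, a contradiction. ∎

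## 7. Unlimited copies: proof of Theorem 4

An *energy game* is a two-player game on a finite graph whose edges add integer vectors to counters with given initial values. Duplicator must keep all counters nonnegative forever. With the dimension part of the input, deciding the winner is 2EXPTIME-complete [7, 9]. It remains in 2EXPTIME if she must also satisfy a parity condition [6].

### Upper bounds

Use one counter for each service state. Spoiler chooses a target transition. Duplicator chooses a service transition $q\to q'$ with the same letter, decrements counter $q$, and then increments counter $q'$. A player with no move is sent to a loop on which that player loses.

For infinitely many copies, omit the counters of the initial states. For the existence of a finite $n$, begin at a Duplicator vertex with a loop that adds one copy of every service. A parity condition forbids her to stay there forever. In both cases all counters start at zero.

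### Lower bounds

**From energy games to scripts.** We first turn an energy game into a script with actions $\mathit{inc}_i$ and $\mathit{dec}_i$ on counters that start at zero. Duplicator loses if a zero counter is decremented.

Suppose all input numbers have absolute value below $2^H$. Represent each original counter by counters of coins of values $1,2,\dots,2^H$. Perform the initial loading and every update one coin at a time, following the binary expansion.

Before each removal, offer Duplicator one optional split of a coin $2^t$ into two coins $2^{t-1}$, for $t=H,\dots,1$ in turn. After each addition, offer the reverse exchanges for $t=1,\dots,H$. Exchanges preserve total value, so she cannot overspend. By ordinary carrying and borrowing, she can keep at most one coin of each value below $2^H$, and can pay whenever the total suffices. The winner is therefore unchanged.

**From counters to copies.** Let $d$ be the number of counters in this script. Let the service $P$ have initial state $p_0$ and, for $1\le i\le d$, transitions
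$$p_0\xrightarrow{\mathit{inc}_i}p_i,\qquad p_i\xrightarrow{\mathit{inc}_i}p_i,\qquad p_i\xrightarrow{\mathit{dec}_i}p_0 .$$
The number of copies at $p_i$ never exceeds the true value of counter $i$. So if Duplicator wins with any finite or infinite number of copies of $P$, she wins the counter game.

Conversely, suppose she wins the counter game. Her winning set at each vertex is upward closed. By Dickson's lemma, some $D\ge1$ bounds all entries of all minimal winning vectors. Truncating a winning vector at $D$ then leaves it winning. She implements this truncation by using the loop at $p_i$ whenever $D$ copies are already there. Thus $dD$ copies suffice.

Now apply Lemma 5. Attach $X$ and $X'$ to $p_0$ by transitions on two fresh letters, which the script requests once at the start. We obtain a one-sided script $S$ and a single service $A$ for which the following are equivalent:

- Duplicator wins the energy game.
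- She wins $S$ with some finite number of copies of $A$.
- She wins $S$ with infinitely many copies of $A$.

**Fixing the target.** Modify the construction of Section 3.1 as follows, with $\top$ now looping on all four letters.

- Remove $\iota$. Start in the idle initial state of $A$, and add a $\#$-transition from it to the initial checkpoint.
- Replace each flood path by the transition $\hat v\xrightarrow{c}v_1$.
- Give every other master state a $c$-transition to $\top$.

The resulting service $A''$ does not depend on $n$. We claim that, for $1\le n\le\omega$, Duplicator wins $S$ with $n$ copies of $A$ iff $T'\preceq A''^{\otimes(1+n)}$.

The single letter $\#$ creates exactly one master and gives the initial clean position. Every later round is a transfer or a letter $c$, which only the master can read.

Spoiler's argument in Section 3.2 applies, with $c$ selecting $v_1$ at $\hat v$. Identity (1) also holds for $n=\omega$, since only finitely many cells have moved at any time. Duplicator's argument in Section 3.3 applies with no gifts. A $c$ at $\hat v$ selects $v_1$, and any other $c$ wins for her.

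This proves the claim, and with it both lower bounds. ∎
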